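\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\la}{\mathfrak a}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sld}{\mathfrak{sl}(2,\R)}
\newcommand{\Lie}{\mathcal L}

\begin{document}

\title[Non-proper semisimple actions on lightlike manifolds]{The lightlike manifolds carrying a non-proper action of a semisimple Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to global equivariant isometry, the connected lightlike manifolds on which a semisimple Lie group with finite center acts isometrically and non-properly. The action need not be transitive, and factors locally isomorphic to $SL(2,\R)$ are allowed. Bekkara, Frances and Zeghib had described one orbit, for groups without such factors, and had left the geometry of the manifold open.
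\end{abstract}

\maketitle

\section{Introduction}

A {\bf lightlike metric} on a manifold $M$ is a positive semi-definite symmetric $2$-tensor $h$ whose kernel $N\subset TM$ has dimension one at every point. The curves tangent to $N$ form the {\bf null foliation}. Such a metric has no canonical connection, and its isometry group may have infinite dimension. The purpose of this article is to show that a non-proper semisimple group of isometries nevertheless determines the shape of the whole manifold.

Throughout, all data are $C^\infty$, and $M$ and the acting groups are connected. No completeness or compactness is assumed. An action is {\it locally faithful} if its kernel is discrete. A {\it simple factor} of a semisimple group is a connected normal subgroup with simple Lie algebra.

\subsection{Earlier work}

Let $\R^{1,n}$ be Minkowski space, with the form $q=-x_0^2+x_1^2+\dots+x_n^2$. The lightcone $Co^n=\{q=0,\ x_0>0\}$ is a lightlike manifold on which $SO_0(1,n)$ acts non-properly. Our starting point is the following converse. We quote \cite{BFZ} with the numbering of its arXiv version.

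\begin{theorem}[{Bekkara, Frances and Zeghib \cite[Theorem 1.3]{BFZ}}]\label{old}
Consider a locally faithful, isometric, non-proper action on a lightlike manifold of a semisimple group $G$ with finite center and no factor locally isomorphic to $SL(2,\R)$. Then some factor of $G$ is locally isomorphic to $SO_0(1,n)$, and some orbit is, up to homothety and finite cover, the product of $Co^n$ with a homogeneous Riemannian manifold.
\end{theorem}

In \cite{BFZ}, factors of type $SL(2,\R)$ are treated when the action is transitive, or when $G$ is simple and $M$ is compact. The description of $M$ in the non-homogeneous case is raised as a problem at the end of that paper.

The Lorentz counterpart of the subject was initiated by Kowalsky \cite{Ko}. There, Arouche, Deffaf and Zeghib \cite{ADZ} and Deffaf, Melnick and Zeghib \cite{DMZ} obtained warped product decompositions, again excluding $SL(2,\R)$. Their arguments use totally geodesic hypersurfaces, which are not available here. On the lightlike side, later work includes infinitesimal rigidity and Cartan connections for generic metrics \cite{BZ,Pa}, and the local classification of three-dimensional metrics by their groups of motions \cite{Da}. To our knowledge, Theorem \ref{old} has remained the strongest general statement on non-proper actions.

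\subsection{Three families of examples}\label{models}

\subsubsection{Families of cones and hyperboloids}
Let $L$ be a connected manifold, $\beta$ a symmetric $2$-tensor on $L$, and $f\geq0$ a function on $L$ with at least one zero. Call $(L,\beta,f)$ {\bf admissible} if
\begin{itemize}
\item $\beta$ is positive definite at the zeros of $f$;
\item $\beta-df^2/4f$ is lightlike on $\{f>0\}$.
\end{itemize}
For $n\geq2$, put
\begin{equation}\tag{I}
M_f=\{(x,y)\in\R^{1,n}\times L:\ x_0>0,\ q(x)+f(y)=0\},\qquad h=(q\oplus\beta)|_{M_f}.
\end{equation}
The group $SO_0(1,n)$ acts on the variable $x$. Over $\{f>0\}$, the substitution $x=\sqrt f\,\bar x$, with $\bar x$ in hyperbolic space $\HH^n$, gives
\begin{equation}\label{warp}
h=f\,g_{\HH^n}\oplus\Big(\beta-\frac{df^2}{4f}\Big).
\end{equation}
Over a zero $y$ of $f$ we have $df_y=0$, and the tangent space is the orthogonal sum $x^\perp\oplus T_yL$. So the two conditions above say exactly that $h$ is lightlike.

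The choice $f=0$ gives the product $Co^n\times L$. The choice $L=\R^k$, with $\beta$ Euclidean and $f=|y|^2$, gives $Co^{n+k}$ with the action of $SO_0(1,n)\subset SO_0(1,n+k)$.

\subsubsection{Twisted cones}
Write the points of $Co^2$ as $r(1,\cos\varphi,\sin\varphi)$. The metric is the square of the $1$-form $\theta=r\,d\varphi$, which is therefore invariant under $SO_0(1,2)$. Let $D$ be a connected finite cover of $Co^2$, with deck group $C$. Let $(L,\beta)$ be a Riemannian manifold with a $1$-form $\zeta$ and an action of $C$ preserving $\beta$ and $\zeta$, such that $L/C$ is connected. Put
\begin{equation}\tag{II}
M=(D\times L)/C,\qquad h=(\theta+\zeta)^2+\beta .
\end{equation}

\subsubsection{Suspensions}
Now let $D$ be a connected finite cover of $\R P^1$, with deck group $C$ acting isometrically on a Riemannian manifold $(L,\beta)$, again with $L/C$ connected. Put
\begin{equation}\tag{III}
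M=(D\times L)/C,\qquad h=0\oplus\beta .
\end{equation}

In (II) and (III), a finite cover of $SO_0(1,2)$ acts through $D$. In all three families the action is isometric and has a non-compact stabilizer, so it is non-proper. An {\it automorphism of the data} is a diffeomorphism of $L$ which preserves $(\beta,f)$ in case (I), $(\beta,\zeta)$ in case (II), $\beta$ in case (III), and which commutes with $C$ in the last two cases. It induces an isometry of $M$ commuting with the action.

\subsection{Statement of results}

Our main theorem says that there are no other examples.

\begin{theorem}\label{main}
Let $G$ be a semisimple Lie group with finite center, with a locally faithful, isometric and non-proper action on a lightlike manifold $(M,h)$. Then some simple factor of $G$ has a non-compact stabilizer. Moreover, if $H$ is any simple factor which acts non-properly, then:
\begin{enumerate}
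\item $H$ is locally isomorphic to $SO_0(1,n)$ for some $n\geq2$.
\item If $n\geq3$, then $(M,h)$ is $H$-equivariantly isometric to a manifold of type {\rm(I)}. If $n=2$, it is $H$-equivariantly isometric to a manifold of type {\rm(I)}, {\rm(II)} or {\rm(III)}.
\item The other factors of $G$ act by automorphisms of the data.
\end{enumerate}
\end{theorem}

Theorem \ref{old} is recovered by taking the $G$-orbit of a point lying over a zero of $f$. Note also that non-properness forces a non-compact stabilizer even for $SL(2,\R)$, and that one such stabilizer constrains every orbit in $M$.

The next statement tells how far the warped product structure asked for in \cite{BFZ} extends.

\begin{cor}\label{structure}
For a manifold of type {\rm(I)}, and so whenever $n\geq3$ in Theorem \ref{main}, exactly one of the following holds.
\begin{enumerate}
\item $M$ is the metric product of $Co^n$ with a Riemannian manifold.
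\item The set $S=f^{-1}(0)$ is a closed submanifold of $L$ whose components have positive codimension, and near $S$ the function $f$ is the squared $\beta$-distance to $S$. The lightcone orbits form the submanifold $Co^n\times S$. Its complement is open and dense, and is globally the warped product \eqref{warp} on $\HH^n\times(L\setminus S)$.
\end{enumerate}
\end{cor}

For compact manifolds, \cite[Theorem 1.5]{BFZ} describes the orbits of simple groups. We obtain the manifold itself, for all semisimple groups.

\begin{cor}\label{compact}
Let a non-compact semisimple group $G$ with finite center act locally faithfully and isometrically on a compact lightlike manifold $M$. Then $G$ has exactly one non-compact simple factor. This factor is locally isomorphic to $SL(2,\R)$, and $M$ is of type {\rm(III)}.
\end{cor}

In \S\ref{complements} we show that the center must be assumed finite, and that several factors can act non-properly at once. We also give a negative answer to the question of \cite{BFZ} on the purity of sub-Lorentz metrics.

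The proof rests on two facts about $\sld$. The first (\S\ref{key}) turns non-properness into the vanishing of a Killing field. In \cite{BFZ} this comes from a dimension count which fails for $SL(2,\R)$. The second (\S\ref{cont}) is a unique continuation property: if one orbit of $SL(2,\R)$ is a cone, then all orbits are surfaces. It also controls the larger groups $SO_0(1,n)$.

\section{Preliminaries}

\subsection{Notation}
Let $G$ be semisimple with finite center, acting locally faithfully and isometrically on $(M,h)$. We identify $A\in\g$ with the vector field $A_m=\frac d{dt}|_{t=0}\exp(-tA)m$. This respects brackets, and $g_*A=\mathrm{Ad}(g)A$. We write $\phi_A^t$ for its flow, $|A|^2=h(A,A)$ and $A^\flat=h(A,\cdot)$. For $A,B,B'\in\g$,
\begin{equation}\label{killing}
\Lie_AB^\flat=[A,B]^\flat,\qquad A\cdot h(B,B')=h([A,B],B')+h(B,[A,B']).
\end{equation}

We say that $A$ is {\it null} at $p$ if $A_p\in N_p$, and denote by $\s_p$ the space of such $A$. Killing fields project to the local leaf space $Q$ of the null foliation, and $\s_p$ is the stabilizer algebra of the image $\bar p$ of $p$. Hence, as observed in \cite{BFZ}, $\s_p$ is a subalgebra. The stabilizer algebra $\g_p$ has codimension at most one in $\s_p$, and acts on $T_{\bar p}Q=T_pM/N_p$ by skew-symmetric maps.

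A {\it triple} consists of non-zero elements $X,Y,Z$ with
\[
[X,Y]=2Y,\qquad [X,Z]=-2Z,\qquad [Y,Z]=X.
\]
Fix a Cartan decomposition $G=K\exp(\la)K$, with $K$ compact. If $\alpha$ is a restricted root, every non-zero $Y\in\g_\alpha$ belongs to a triple with $Z\in\g_{-\alpha}$ and $X\in\la$ the coroot of $\alpha$. This {\it root triple} lies in a simple ideal. Connected semisimple subgroups of $G$ have finite center, since their images under $\mathrm{Ad}$ are linear. See \cite{Kn} for these facts.

A compact group action is linearizable near a fixed point. Its fixed set is thus locally a submanifold, tangent to the space of fixed vectors. If its isotropy representation at a fixed point is trivial, the group acts trivially on $M$.

\subsection{Stabilizers in $\sld$}
Here $H$ has finite center and Lie algebra $\h\cong\sld$, and acts isometrically and non-trivially on $M$. The first lemma uses an infinitesimal form of Thurston's stability argument \cite{Th}.

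\begin{lemma}\label{null}
If $\h$ is null at one point, then it is null everywhere, and $\dim\h_m=2$ for every $m\in M$.
\end{lemma}

\begin{proof}
Suppose that $\h$ is null at $p$. Then $\h$ acts linearly on $T_{\bar p}Q$. The subalgebra $\h_p$ has dimension at least $2$, so it contains a non-zero nilpotent element. This element acts by a map which is nilpotent and skew-symmetric, hence zero. Since $\h$ is simple, the representation is trivial.

The projections $\bar X,\bar Y,\bar Z$ of a triple therefore have zero $1$-jet at $\bar p$. In a chart, let $\nu$ be the maximum of their Euclidean norms. Each of the three fields is a constant multiple of a bracket of two of them, so $\nu\leq\nu/2$ wherever their derivatives are small enough. Thus $\h$ is null near $p$. The set where $\h$ is null is then open and closed, and equals $M$.

At a fixed point $m$, the representations of $\h$ on $N_m$ and $T_mM/N_m$ would be trivial, hence so would the one on $T_mM$. A maximal compact subgroup of $H$, which is a circle, would act trivially on $M$, and so would $H$. Hence $\dim\h_m=2$.
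\end{proof}

\begin{lemma}\label{types}
Suppose that $\h$ is null at no point. Then each non-zero $\h_p$ is a line, spanned by an elliptic or a nilpotent element. If $X,Y,Z$ is a triple and $Y_p=0$, then $X_p$ spans $N_p$ and $|Z|(p)>0$.
\end{lemma}

\begin{proof}
If the element $X$ of some triple vanished at $p$, then \eqref{killing} would give $|Y|=|Z|=0$ at $p$, so $\h$ would be null at $p$. Thus $\h_p$ has no hyperbolic element, which proves the first claim. If $Y_p=0$, then at $p$ we have $0=Y\cdot h(X,Z)=|X|^2$. So $X$ is null at $p$, and $Z$ cannot be.
\end{proof}

In this situation we call a point with $\h_p\neq0$ {\bf elliptic} or {\bf parabolic}, according as $\h_p$ is elliptic or nilpotent.

\section{A key fact on non-proper sequences}\label{key}

Suppose that $G$ acts non-properly. Since $K$ is compact, there are $a_k\to\infty$ in $\exp\la$ and points
\[
p_k\to p,\qquad p_k'=a_kp_k\to p'.
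\]
After extraction, $\log a_k/\|\log a_k\|$ converges to some $W\in\la\setminus\{0\}$.

\begin{proposition}\label{keyprop}
Let $\alpha$ be a root with $\alpha(W)<0$, and $X,Y,Z$ a root triple with $Y\in\g_\alpha$. Then both $X$ and $Y$ are null at $p$. In particular, a non-zero element of $\R X\oplus\R Y$ vanishes at $p$.
\end{proposition}

The assertion on $Y$ is Kowalsky's argument \cite{Ko}, as used in \cite{BFZ}. For $X$ we use a hypersurface along which the $a_k$ are equicontinuous. Its role resembles that of Zeghib's approximately stable hypersurfaces \cite{Ze}.

\begin{proof}
Put $\varepsilon_k=e^{\alpha(\log a_k)}$, so that $\varepsilon_k\to0$. The map $a_k$ sends $X,Y,Z$ to $X,\varepsilon_kY,\varepsilon_k^{-1}Z$. With $F=h(X,Y)$, we get
\begin{equation}\label{scaling}
|X|=|X|\circ a_k,\quad |Y|=\varepsilon_k|Y|\circ a_k,\quad |Z|\circ a_k=\varepsilon_k|Z|,\quad F=\varepsilon_kF\circ a_k .
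\end{equation}
Hence $Y$ is null at $p$, $Z$ is null at $p'$, and $|X|^2$ takes the same value $\tau$ at $p$ and $p'$. Assume that $\tau>0$. By \eqref{killing},
\[
Z\cdot|Z|^2=0,\qquad Z\cdot|X|^2=4h(X,Z),\qquad Z\cdot F=2h(Y,Z)-|X|^2 .
\]
Along the $Z$-trajectory of $p'$, the field $Z$ therefore stays null, $|X|^2$ stays equal to $\tau$, and $F(\phi_Z^sp')=F(p')-s\tau$. This function of $s$ has a simple zero, so there is a convergent sequence $(s_k)$ with $F(\phi_Z^{s_k}p_k')=0$ for large $k$. Replace $p_k'$ by $\phi_Z^{s_k}p_k'$, and $p_k$ by $\phi_Z^{\varepsilon_ks_k}p_k$. We still have $a_kp_k=p_k'$, and the limit $p$ has not changed. We keep the name $p'$ for the new limit of $(p_k')$.

Now $p_k,p_k',p,p'$ all lie in $\Sigma=\{F=0\}$, which is invariant under every $a_k$. Since $Z\cdot F=-\tau$ at $p$ and at $p'$, the set $\Sigma$ is a smooth hypersurface near both points. At $p'$ it is transverse to $Z_{p'}$, which spans $N_{p'}$. So $h$ is {\it Riemannian} on $\Sigma$ near $p'$.

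Join $p_k$ to $p$ by a path in $\Sigma$ whose $h$-length tends to $0$. Its image under $a_k$ is a path in $\Sigma$ of the same length, starting at $p_k'$. For large $k$, this image cannot leave a given small Riemannian ball of $\Sigma$ around $p'$. Thus $a_kp\to p'$.

By \eqref{scaling}, $Y$ is null at $a_kp$, hence at $p'$. As $\s_{p'}$ is a subalgebra, $X=[Y,Z]$ is null at $p'$. This contradicts $\tau>0$.
\end{proof}

\section{Unique continuation from a parabolic point}\label{cont}

\begin{proposition}\label{surfaces}
Let $H$ be as in Lemma \ref{types}, and suppose that there is a parabolic point. Then every point of $M$ is elliptic or parabolic. Either all points are parabolic, or the elliptic points are dense.
\end{proposition}

We first write the Killing equations on a transversal to a parabolic orbit, and then solve the resulting system.

\subsection{The equations on a transversal}\label{slice}
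Let $X,Y,Z$ be a triple with $Y_p=0$. By Lemma \ref{types}, $h(X,Z)=0$ and $|Z|>0$ at $p$. The flow of $X$ preserves the zeros of $Y$ and rescales $|Z|$, so after moving $p$ in its orbit we may assume $|Z|(p)=1$. For $F_1=|Z|^2$ and $F_2=h(X,Z)$, formula \eqref{killing} gives
\[
\begin{array}{lll}
X\cdot F_1=-4F_1,\quad& Z\cdot F_1=0,& Y\cdot F_1=2F_2,\\[2pt]
X\cdot F_2=-2F_2,& Z\cdot F_2=2F_1,\quad& Y\cdot F_2=2b,
\end{array}
\]
where $b=\frac12|X|^2-h(Y,Z)$. Hence, near $p$, the set $T=\{F_1=1,\ F_2=0\}$ is a submanifold with $TM=TT\oplus\R X\oplus\R Z$ along $T$. The field $Y-bZ$ is tangent to $T$. On $T$, define
\[
v=Y-bZ,\qquad \zeta=Z^\flat|_T,\qquad \beta=h|_T-\zeta\otimes\zeta,\qquad c=h(Y,Z).
\]
Since $X_p$ spans $N_p$, we may shrink $T$ so that $h$ is positive definite on $TT\oplus\R Z$. Then $\beta(w,w)=|w-\zeta(w)Z|^2$ is a Riemannian metric. We denote it also by $\langle\, ,\rangle$, with norm $\|\cdot\|$, and put $w^*=\beta(w,\cdot)$. Define a vector field $u$ on $T$ by $u^*=X^\flat|_T$. Both $u$ and $v$ vanish at $p$.

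The vector $X-u+\zeta(u)Z$ is orthogonal to the positive definite hyperplane $TT\oplus\R Z$. It therefore lies in $N$, and $|X|^2=\|u\|^2$. Since $c=b+\zeta(v)$, the definition of $b$ yields
\begin{equation}\label{b}
4b=\|u\|^2-2\zeta(v).
\end{equation}
Take the Lie derivatives of $h$, $Z^\flat$ and $X^\flat$ along $Y-bZ$, and restrict them to $T$. Using \eqref{killing}, \eqref{b} and $Y^\flat|_T=v^*+(\zeta(v)+b)\zeta$, we find
\begin{gather*}
\Lie_v(h|_T)=-db\otimes\zeta-\zeta\otimes db,\qquad \Lie_v\zeta=u^*-db,\\
\Lie_vu^*=-2Y^\flat|_T-2b\zeta=-2v^*-\|u\|^2\zeta .
\end{gather*}
Now use $\Lie_vu^*=(\Lie_v\beta)(u,\cdot)+[v,u]^*$ and Cartan's formula for $\Lie_v\zeta$. These relations and \eqref{b} become
\begin{align}
\Lie_v\beta&=-u^*\otimes\zeta-\zeta\otimes u^*,\label{e1}\\
[u,v]&=2v-\zeta(u)u,\label{e2}\\
dc&=u^*-\iota_vd\zeta,\label{e3}\\
4c&=\|u\|^2+2\zeta(v).\label{e4}
\end{align}

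\subsection{Solving the system}

\begin{lemma}\label{system}
On a Riemannian manifold $(T,\beta)$, let $u,v,\zeta,c$ satisfy \eqref{e1}--\eqref{e4}, and suppose $u_p=v_p=0$. Then, near $p$, the field $v$ vanishes identically and the zero set of $u$ is a submanifold.
\end{lemma}

\begin{proof}
{\bf Step 1}: {\it At a common zero of $u$ and $v$, the $2$-jet of $v$ vanishes, and $\nabla u$ is twice an orthogonal projection.}

Use normal coordinates $y$ at such a point. Let $U$ and $V$ be the linear parts of $u$ and $v$, and let $e$ be the vector dual to $\zeta$ at the origin. By \eqref{e1}, $V$ is skew-symmetric. By \eqref{e2}, $VU-UV=2V$, so $\operatorname{tr}V^2=0$. Hence $V=0$. Then \eqref{e3} and \eqref{e4} show that $U$ is symmetric and that $c=\frac12\langle Uy,y\rangle+O(\|y\|^3)$.

The linear part of \eqref{e1} determines the quadratic part $v_2$ of $v$, because Euclidean Killing fields are affine. The solution is
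\[
v_2=-\tfrac12\langle Uy,y\rangle\,e .
\]
The quadratic part of \eqref{e4} now reads $U^2=\lambda U$, with $\lambda=2+\|e\|^2$. That of \eqref{e2} reads
\[
-\|Uy\|^2e+\tfrac12\langle Uy,y\rangle Ue=-\langle Uy,y\rangle e-\langle e,Uy\rangle Uy .
\]
If $U=0$, the claim holds. Otherwise, for each unit vector $y$ with $Uy=\lambda y$,
\[
-\lambda^2e+\tfrac\lambda2\,Ue=-\lambda e-\lambda^2\langle e,y\rangle y .
\]
Pairing with $y$ gives $(\lambda+\lambda^2/2)\langle e,y\rangle=0$. Thus $Ue=0$, and the equation reduces to $(\lambda^2-\lambda)e=0$. So $e=0$, $v_2=0$ and $U^2=2U$.

\medskip
{\bf Step 2}: {\it Near $p$, the zeros of $u$ form a submanifold $S$ with $T_pS=\ker(\nabla u)_p$, and $v=0$ on $S$.}

Put $U=(\nabla u)_p$. Its eigenvalues lie in $\{0,2\}$. The center manifold theorem \cite{Ke} provides a $C^1$ submanifold $S$ through $p$, locally invariant under the flow of $u$, with $T_pS=\ker U$. Let $S^*=\{y\in S: u_y\neq0\}$. We claim that $S^*$ does not accumulate at $p$.

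Since $u$ is tangent to $S$,
\begin{equation}\label{slow}
\|\nabla_uu\|/\|u\|\to0\quad\text{as } y\to p \text{ in } S^* .
\end{equation}
Choose a constant $\kappa$ and a small ball $B$ around $p$ on which $\|\zeta\|\leq\kappa$, $\|v\|\leq1$ and $\langle\nabla_wu,w\rangle\geq-\|w\|^2$ for all $w$. We also require that $\|\nabla_uu\|\leq\|u\|/4$ on $S\cap B$, and that trajectories starting in $S\cap B$ remain in $S$ while they remain in $B$. Equation \eqref{e2} says
\begin{equation}\label{ode}
\nabla_uv=2v+\nabla_vu-\zeta(u)u .
\end{equation}
So $u\cdot\|v\|\geq\|v\|-\kappa\|u\|^2$ in $B$, wherever $v\neq0$. The function $\psi=\|v\|-2\kappa\|u\|^2$ therefore satisfies $u\cdot\psi\geq\psi$ at the points of $S\cap B$ where it is positive.

Let $y\in S^*$ be close to $p$, and put $\delta=\|u_y\|$. Along the forward trajectory of $y$ we have $\|u\|\leq\delta e^{t/4}$ while it stays in $B$. Up to time $t_0=2\log(1/\delta)$ its length is at most $4\sqrt\delta$, so it does stay in $B$. As $\psi\leq1$ on $B$, we get $\psi(y)\leq e^{-t_0}=\delta^2$. Thus
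\[
\|v\|\leq(2\kappa+1)\|u\|^2\quad\text{on } S^*\text{ near }p .
\]
By \eqref{e4}, the function $\rho=c/\|u\|^2$ is bounded on $S^*$ near $p$. On the other hand, \eqref{e3} and \eqref{slow} give
\[
u\cdot\rho=1-\frac{d\zeta(v,u)}{\|u\|^2}-2\rho\,\frac{\langle\nabla_uu,u\rangle}{\|u\|^2}\longrightarrow1\quad\text{as }y\to p\text{ in }S^* .
\]
If $S^*$ accumulated at the zero $p$ of $u$, there would be trajectories in $S^*$ spending arbitrarily long times in a region where $\rho$ is bounded and $u\cdot\rho\geq\frac12$. This is impossible, and the claim follows.

Near $p$ we now have, in coordinates, $S\subset\{u=0\}\subset\{Uu=0\}$. The last set is a smooth submanifold of dimension $\dim\ker U=\dim S$. The three sets therefore coincide near $p$. On $S$, equation \eqref{ode} reduces to $2v+\nabla_vu=0$, which forces $v=0$.

\medskip
{\bf Step 3}: {\it The field $v$ vanishes near $p$.}

If $U=0$, this is Step 2. Otherwise, apply Step 1 at the points of $S$ near $p$. There $\nabla u$ has constant rank by continuity, so it is twice the orthogonal projection onto the normal space of $S$. Hence $\|u\|$ is comparable to the distance to $S$, and
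\[
\|v\|=O(\|u\|^3),\qquad \nabla_uu=2u+O(\|u\|^2).
\]
Work in a neighborhood of $p$ where $\langle\nabla_uu,u\rangle\geq1.9\|u\|^2$ and $\nabla u$ has operator norm at most $2.1$. For $y$ close to $p$, the backward trajectory $y_{-t}$ satisfies $\|u(y_{-t})\|\leq e^{-1.9t}\|u(y)\|$. It is thus short, and stays in the neighborhood for all $t\geq0$.

Let $\omega=u\wedge v$. By \eqref{ode},
\[
\nabla_u\omega=2\omega+(\nabla_uu\wedge v+u\wedge\nabla_vu).
\]
The term in parentheses is the natural action of the endomorphism $\nabla u$ on the bivector $\omega$. So $\|\nabla_u\omega\|\leq6.2\|\omega\|$. Since $\|\omega\|=O(\|u\|^4)$,
\[
\|\omega(y)\|\leq e^{6.2t}\|\omega(y_{-t})\|=O(e^{6.2t-7.6t}).
\]
Letting $t\to\infty$ gives $\omega(y)=0$. Off $S$ we can therefore write $v=\eta u$, for a function $\eta$. Finally, \eqref{e1} and \eqref{e2} give
\[
v\cdot\|u\|^2=(\Lie_v\beta)(u,u)+2\langle[v,u],u\rangle=-4\langle u,v\rangle ,
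\]
that is, $\eta\,(u\cdot\|u\|^2+4\|u\|^2)=0$. The second factor is positive off $S$, so $\eta=0$.
\end{proof}

\subsection{Proof of Proposition \ref{surfaces}}
Let $\Omega$ be the interior of the closed set $\{m:\h_m\neq0\}$. It is $H$-invariant.

Let $p$ be parabolic and $T$ as in \S\ref{slice}. By Lemma \ref{system} and \eqref{b}, after shrinking $T$, each $y\in T$ is a zero of $Y-b(y)Z\in\h$, where $b=\|u\|^2/4$. This element is nilpotent if $u_y=0$, and elliptic otherwise. The map $H\times T\to M$ is a submersion. Hence $p\in\Omega$. Since the zeros of $u$ form a submanifold, $p$ has a neighborhood in which the parabolic points either fill everything or are nowhere dense.

Next let $p\in\overline\Omega$ be elliptic. The connected subgroup $K_0$ with Lie algebra $\h_p$ is a circle, because $H$ has finite center. Let $P$ be its fixed set. Choose $p_j\in\Omega$ tending to $p$. The lines $\h_{p_j}$ tend to $\h_p$, whose conjugacy class is open in the projective plane $\mathbb P(\h)$. Moving $p_j$ by elements tending to the identity, we may assume $p_j\in P$.

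On $\Omega$, the map $m\mapsto\h_m\in\mathbb P(\h)$ is smooth and equivariant. It is thus a submersion at $p_j$, and its fiber through $p_j$ is $P\cap\Omega$. So $P$ has codimension $2$ at $p_j$, and hence at $p$. The group $K_0$ fixes no non-zero vector tangent to the surface $Hp$ at $p$, so $P$ is transverse to this surface. Therefore $HP$ is a neighborhood of $p$, and $p\in\Omega$.

Thus $\Omega$ is non-empty, open and closed, and $\Omega=M$. The parabolic points form a closed set. By the local alternative above, its interior is closed too. This interior is therefore $M$ or empty. \qed

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to a simple factor}
Proposition \ref{keyprop} gives a non-zero element of $\R X\oplus\R Y$ which vanishes at a point. It lies in a simple ideal, and its one-parameter group is unbounded in the adjoint representation. So some simple factor has a non-compact stabilizer.

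From now on, $H$ is any simple factor acting non-properly. We use the notation of \S\ref{key} for the group $H$. Put
\[
\mathcal C=\{x\in\R^{1,n}: q(x)\leq0,\ x_0>0\}.
\]
Under the identification $\so(1,n)=\Lambda^2\R^{1,n}$, the stabilizer algebra of $x\in\mathcal C$ is $\Lambda^2x^\perp$. The vectors annihilated by this algebra form the line $\R x$.

\subsection{The stabilizers}

\begin{proposition}\label{stab}
One of the following holds.
\begin{enumerate}
\item[(a)] $\h\cong\sld$, and $\h$ is null everywhere.
\item[(b)] $\h\cong\so(1,n)$ with $n\geq2$, and for each $m\in M$ there is $x\in\mathcal C$ with $\h_m=\h_x$. For some $m$, the vector $x$ is isotropic.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $\h\cong\sld$ and that (a) fails. By Lemma \ref{null}, $\h$ is null at no point. Proposition \ref{keyprop} and Lemma \ref{types} give a parabolic point, and (b) follows from Proposition \ref{surfaces}.

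Suppose now that $\h\not\cong\sld$. Steps 1 and 2 recover the algebra found in \cite{BFZ}, by the arguments of that paper shortened with Proposition \ref{keyprop}.

\medskip
{\bf Step 1}: {\it No subalgebra isomorphic to $\sld$ is null at any point, and no $\h_m$ contains a non-zero $\R$-split element.}

By Lemma \ref{null}, such a subalgebra would be null everywhere and have no common zero. The elements which are null everywhere form an ideal, which would be all of $\h$. Then $\h_m$ would have codimension one in $\h$. By Lie's classification of actions on the line, the only simple algebra with such a subalgebra is $\sld$.

An $\R$-split element is conjugate into $\la$. If $A\in\la\cap\h_m$ and $\alpha(A)\neq0$, then \eqref{killing} shows that the root spaces $\h_{\pm\alpha}$ are null at $m$. A root triple is then null at $m$, which we have just excluded.

\medskip
{\bf Step 2}: {\it $\h\cong\so(1,n)$, and its root triples have parabolic points.}

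The span of the roots which do not vanish on $W$ is invariant under the Weyl group, so it is all of $\la^*$. By Proposition \ref{keyprop}, $\la$ is null at $p$. By Step 1, the evaluation $\la\to N_p$ is injective. Hence $\dim\la=1$.

Let $\alpha$ be the indivisible root with $\alpha(W)<0$. By Proposition \ref{keyprop} and Lemma \ref{types}, every $Y\in\h_\alpha$ vanishes at $p$. Then $\mathrm{ad}\,Y$ is nilpotent and skew-symmetric on $\h/\s_p$, so $[Y,\h]\subset\s_p$. For $Y\neq0$, the map $\mathrm{ad}\,Y:\h_{-2\alpha}\to\h_{-\alpha}$ is injective, by the representation theory of $\sld$. If $2\alpha$ were a root, a non-zero element of $\h_{-\alpha}$ would be null at $p$, and so would a root triple. Therefore the roots are $\pm\alpha$, which characterizes $\so(1,n)$ \cite{Kn}.

\medskip
{\bf Step 3}: {\it The stabilizer of an arbitrary point $m$.}

A root triple spans $\so(E)=\Lambda^2E$ for some Lorentzian $3$-plane $E\subset\R^{1,n}$, and all such subalgebras are conjugate. By Proposition \ref{surfaces}, for {\it every} Lorentzian $3$-plane $E$, the intersection $\h_m\cap\so(E)$ is a line spanned by an elliptic or nilpotent element $A_E$.

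By Step 1, $\h_m$ has a compact Levi factor, so the identity component of $H_m$ is amenable. It preserves a probability measure on $\partial\HH^n$. It then fixes each atom of maximal mass, or the barycenter in $\HH^n$ if there is no atom. So $\h_m$ preserves a line $\R x$, with $x\in\mathcal C$.

Since $A_E$ has no non-zero real eigenvalue, $A_Ex=0$. The orthogonal projection of $x$ to $E$ is non-zero, because $E^\perp$ is spacelike. Hence $\h_x\cap\so(E)$ is a line, and it must be $\R A_E$. Every $2$-plane of $x^\perp$ lies in some $E$, so these lines span $\h_x=\Lambda^2x^\perp$. Thus $\h_x\subset\h_m$.

The stabilizer algebra of the line $\R x$ is $\h_x$ if $q(x)<0$. If $q(x)=0$, it is the sum of $\h_x$ and an $\R$-split line. By Step 1, $\h_m=\h_x$ in both cases. For $m=p$ this algebra contains non-zero nilpotent elements, so $x$ is isotropic.
\end{proof}

\subsection{An equivariant map to Minkowski space}
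In case (b), let $H$ act on $\R^{1,n}$ through its adjoint group $SO_0(1,n)$.

\begin{lemma}\label{mu}
In case {\rm(b)}, there is a unique map $\mu:M\to\mathcal C$ such that $\h_m=\h_{\mu(m)}$ and $|A|^2(m)=q(A\mu(m))$ for all $m\in M$ and $A\in\h$. It is smooth and $H$-equivariant, and it is invariant under all isometries commuting with $H$.
\end{lemma}

\begin{proof}
Let $\h_m=\h_x$, and identify $\h/\h_x$ with $x^\perp$ by $A\mapsto Ax$. The metric of the orbit at $m$ becomes an $\h_x$-invariant semi-definite form $\Phi$ on $x^\perp$. It is non-zero, since $n\geq2$.

We claim that $\Phi$ is a multiple of $q$. This is clear if $q(x)<0$. If $q(x)=0$, then for each spacelike $a\in x^\perp$ some element of $\h_x$ acts on $x^\perp$ by $w\mapsto q(a,w)x$. Invariance gives $\Phi(x,a)=0$. So $\Phi$ descends to an $\so(n-1)$-invariant form on $x^\perp/\R x$, and the claim follows.

Exactly one positive multiple $\mu(m)$ of $x$ therefore has the required property. The algebras $\h_m$ have constant dimension, so they depend smoothly on $m$, and so do the lines $\R x$. For a local smooth choice of $x$ and any $A$ with $q(Ax)\neq0$, we have $\mu=|A|\,q(Ax)^{-1/2}x$. Hence $\mu$ is smooth. The remaining assertions follow from uniqueness.
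\end{proof}

\subsection{Manifolds of type (I)}
Assume case (b), with either $n\geq3$, or $n=2$ and a dense set of elliptic points.

The group $H_m$ is open in $H_{\mu(m)}$. When the orbit of $\mu(m)$ is simply connected, $H_{\mu(m)}$ is connected, and the two groups are equal. This happens on a dense subset of $M$. So the center of $H$ acts trivially on $M$, and we may take $H=SO_0(1,n)$. In this group all points of $\mathcal C$ have connected stabilizers. Hence $\mu$ maps each orbit diffeomorphically onto an orbit in $\mathcal C$, that is, onto a level set of $q$ in $\mathcal C$.

Choose isotropic vectors $e_\pm\in\mathcal C$ with $q(e_++te_-)=-t$. The affine line $\ell=e_++\R e_-$ meets each orbit in $\mathcal C$ once, transversally. It follows that $\mu:M\to\R^{1,n}$ is transverse to $\ell$, and that $L=\mu^{-1}(\ell)$ is a closed submanifold meeting each orbit of $M$ once, transversally. Define $f\geq0$ on $L$ by $\mu(y)=e_++f(y)e_-$. It has a zero, by Proposition \ref{stab}. The maps
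\[
(g,y)\mapsto gy\in M,\qquad (g,y)\mapsto(g\mu(y),y)\in M_f
\]
are surjective submersions defined on $H\times L$, with the same fibers. They identify $M$ equivariantly with $M_f$, and $\mu$ with the first projection. In particular $L$ is connected.

Consider the invariant tensor $\sigma=h-\mu^*q$. By Lemma \ref{mu}, it vanishes on pairs of vectors tangent to an orbit. The computations of \S\ref{models} show that the tangent space at $(x,y)$ is the direct sum of $x^\perp$, which is tangent to the orbit, and of a subspace on which $\h_x$ acts trivially. For $w$ in that subspace, $\sigma(w,\cdot)$ is an $\h_x$-invariant linear form on $x^\perp$. Such a form is zero, because $\h_x\cdot x^\perp=x^\perp$, except when $n=2$ and $q(x)=0$. The exceptional points are nowhere dense. By continuity, the tangent space of every orbit lies in the kernel of $\sigma$.

Thus $\sigma$ is the pull-back of a tensor $\beta$ on $L$, and $h=(q\oplus\beta)|_{M_f}$. Since $h$ is lightlike, $(L,\beta,f)$ is admissible. An isometry commuting with $H$ preserves $\mu$, hence $L$, $f$ and $\beta$, and it is determined by its restriction to $L$. It is therefore induced by an automorphism of the data.

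\subsection{End of the proof}
By Propositions \ref{stab} and \ref{surfaces}, two cases remain, both with $\h\cong\sld$. Let $C$ be the center of $H$.

If all points are parabolic, let $B$ be the connected subgroup with Lie algebra $\R Y$, and let $\pi=\mu:M\to Co^2=H/CB$. If $\h$ is null everywhere, let $B$ be the connected subgroup with Lie algebra $\R X\oplus\R Y$, and let $\pi:M\to\R P^1=H/CB$ send $m$ to the Borel subalgebra $\h_m$ given by Lemma \ref{null}.

In both cases $\pi$ is smooth and equivariant. Let $L$ be its fiber over the base point. Then $M=H\times_{CB}L$. The group $B$ acts trivially on $L$, since its Lie algebra is the stabilizer algebra of each point of $L$. So
\[
M=(D\times L)/C,\qquad D=H/B .
\]
Pull $h$ back to $D\times L$. The result is invariant under $H$ acting on $D$, and under $C$ acting on $L$.

If $\h$ is null everywhere, the kernel is $TD$. By invariance $h=0\oplus\beta$, with $\beta$ Riemannian. This is type (III).

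If all points are parabolic, then $h$ restricts to $\theta^2$ on $TD$, and its kernel is $\ker\theta\subset TD$. Therefore $h=\theta^2+2\theta\zeta+\gamma$, where $\zeta$ and $\gamma$ are a $1$-form and a symmetric tensor on $L$, which might depend on the point of $D$. They do not, since $H$ is transitive on $D$ and preserves $\theta$. Put $\beta=\gamma-\zeta^2$. Then $h=(\theta+\zeta)^2+\beta$, and $\beta$ is Riemannian because $h$ is lightlike. This is type (II).

An isometry commuting with $H$ preserves $\pi$, so it is again induced by an automorphism of the data. This applies to the other factors of $G$, and completes the proof of Theorem \ref{main}. \qed

\section{Proofs of Corollaries \ref{structure} and \ref{compact}}

\subsection{Proof of Corollary \ref{structure}}
The tensor $\beta$ is Riemannian on a neighborhood of $S=f^{-1}(0)$. There, the degeneracy of $\beta-df^2/4f$ means that
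\[
\|\nabla f\|^2=4f,
\]
and this also holds on $S$. So $f$ is a transnormal function; compare \cite{Wa} for complete manifolds. Lemma \ref{system}, with $u=\nabla f$, $c=f$, $v=0$ and $\zeta=0$, shows that $S$ is a submanifold. A component of codimension zero is open and closed in $L$, and then $f=0$ and $M=Co^n\times L$.

Otherwise, $\sqrt f$ has unit gradient off $S$ and vanishes on $S$, so $\sqrt f\leq d(\cdot,S)$. From a point $y$ close to $S$, the descending gradient line of $\sqrt f$ reaches $S$ after a length $\sqrt{f(y)}$. Hence $f=d(\cdot,S)^2$ near $S$. The last assertion is \eqref{warp}. \qed

\subsection{Proof of Corollary \ref{compact}}
The action is non-proper, so Theorem \ref{main} applies. Manifolds of type (I) or (II) contain a closed non-compact orbit. Hence $M$ is of type (III), with $L$ compact. The other factors act locally faithfully and isometrically on $(L,\beta)$, whose isometry group is compact. Being simple, they are compact. \qed

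\section{Complements}\label{complements}

\subsection{The center must be finite}
Let $\widetilde G$ be the universal cover of $SL(2,\R)$, with a left-invariant Riemannian metric. Let its center $\mathbb Z$ act on a circle by irrational rotations. Then $\widetilde G$ acts isometrically on the Riemannian manifold $R=(\widetilde G\times S^1)/\mathbb Z$, and hence on the lightlike product $\R\times R$. The action is free. It is non-proper, since the center preserves a circle. A similar induction is used in \cite{DMZ} in the Lorentz case.

\subsection{Several factors may act non-properly}
In $\R^{1,n}\times\R^{1,n'}\times\R$, with the form $q\oplus q'\oplus2dy^2$, consider
\[
M=\{(x,x',y):\ x_0>0,\ x_0'>0,\ q(x)=-y^2,\ q'(x')=-(y-1)^2\}.
\]
Where $y\neq1$, this is a warped product of an open subset of $Co^{n+1}$ with $\HH^{n'}$. The symmetric statement holds where $y\neq0$. So $M$ is lightlike. The group $SO_0(1,n)$ has lightcone orbits at $y=0$, and $SO_0(1,n')$ has lightcone orbits at $y=1$.

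\subsection{Twisted cones are not products}
If a vector field $\xi$ spans $N$, the tensor $\Lie_\xi h$ depends on $\xi$ only through a non-zero factor. It is semi-definite on the product of a lightcone with a Riemannian manifold. In type (II), the field $\xi=r\partial_r$ gives $\Lie_\xi h=2\theta(\theta+\zeta)$, which is indefinite wherever $\zeta\neq0$.

Take $C$ trivial and $L=SU(2)$, with $\beta$ and $\zeta\neq0$ left-invariant. We obtain a non-proper homogeneous space of $SO_0(1,2)\times SU(2)$ which is not such a product, even locally. So the case of $Co^2$ in \cite[Corollary 1.4]{BFZ}, as stated in the arXiv version, has to be amended to allow the twist $\zeta$.

\subsection{Sub-Lorentz metrics}
Following \cite{BFZ}, a symmetric tensor is {\it sub-Lorentz} if it is Riemannian, lightlike or Lorentzian at each point. That paper ends by asking whether a non-proper action of a group such as $SO_0(1,n)$, $n\geq3$, forces the type to be constant. It does not. Let $\chi$ be a smooth function on $\R$, zero for $y\leq0$ and positive for $y>0$. The hypersurface
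\[
\{(x,y):\ x\neq0,\ q(x)=\chi(y)\}\subset(\R^{1,n}\times\R,\ q\oplus dy^2)
\]
is connected, and $SO_0(1,n)$ acts on it isometrically with non-compact stabilizers. It is lightlike for $y\leq0$. It is Lorentzian for $y>0$, where the orbits are de Sitter spaces. We do not address here the classification of sub-Lorentz actions, nor the case of metrics with a kernel of higher dimension.

\end{document}
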